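\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ch}{\mathfrak{C}_h}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Bh}{\mathcal{B}_h}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{\underline{#1}}\ }

\title[An energy proof of the KdV approximation for FPUT]{An energy proof of the long-time Korteweg--de Vries approximation for the Fermi--Pasta--Ulam--Tsingou system}
\author{Claude}
\date{Autonomous unpublished manuscript}

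\begin{document}

\begin{abstract}
We give a short proof of a theorem of Hong and Jang: for data bounded in $H^s$, $0<s\le1$, the Fermi--Pasta--Ulam--Tsingou (FPUT) system with lattice spacing $h$ stays within $O(h^{\frac{2s}{5}}e^{K_0|t|})$ in $L^2$ of two counter-propagating Korteweg--de Vries (KdV) waves, where $K_0$ depends only on the $L^2$-size of the data. The proof applies Gr\"onwall's inequality to a relative energy with an explicit cubic correction. It uses no dispersive estimate on the lattice, and the only a priori bound it needs for the FPUT solution comes from the Hamiltonian. Apart from the classical $L^2$ theory of the KdV equation, it is elementary and self-contained.
\end{abstract}

\maketitle

\section{Introduction}

The chain of anharmonic oscillators that Fermi, Pasta, Ulam, and Tsingou simulated at Los Alamos~\cite{FPU} did not thermalize as they had expected. Ten years later, Zabusky and Kruskal~\cite{ZK} traced this behavior to the KdV equation, which formally governs long waves of small amplitude in the chain. Since then, a basic question has been for which data, and for how long, the chain follows that equation.

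We study the infinite chain
\begin{equation}\label{eq:chain}
\ddot q_n=V'(q_{n+1}-q_n)-V'(q_n-q_{n-1}),\qquad n\in\Z,
\end{equation}
with a potential satisfying
\begin{equation}\label{eq:V}
V\in C^4(\R),\qquad V(0)=V'(0)=0,\qquad V''(0)=V'''(0)=1.
\end{equation}
For smooth data, the KdV approximation was justified by Schneider and Wayne~\cite{SW}, and on logarithmically long intervals by Khan and Pelinovsky~\cite{KP}. Rougher data have been reached through harmonic analysis of the lattice flow \cite{HKY,KY,KL1,KL2,HJ}. The purpose of this article is to show that the low-regularity, long-time theorem of Hong and Jang~\cite{HJ} follows from an energy estimate.

\subsection{Rescaled FPUT system}
For $0<h\le1$, set
\[
c:=h^{-2},\qquad \Lambda:=h\Z,\qquad \Lambda':=h\Z+\tfrac h2.
\]
The difference and the mean
\[
Df(x):=\frac{f(x+\frac h2)-f(x-\frac h2)}{h},\qquad
Mf(x):=\frac{f(x+\frac h2)+f(x-\frac h2)}{2}
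\]
send functions on either lattice to functions on the other. We place the rescaled strain on $\Lambda$ and the rescaled momentum on $\Lambda'$:
\[
r(t,hn):=h^{-2}(q_{n+1}-q_n)(t/h^3),\qquad p(t,hn-\tfrac h2):=h^{-2}\dot q_n(t/h^3).
\]
Then \eqref{eq:chain} becomes
\begin{equation}\label{eq:FPUT}
\pa_tr=cDp,\qquad \pa_tp=cDr+DG(r),\qquad G(y):=h^{-4}\big(V'(h^2y)-h^2y\big).
\end{equation}

\subsection{Basic notation}
\subsubsection{Lattice functions}
All functions of space and time are real-valued. On either lattice we write $\|f\|_q:=(h\sum_z|f(z)|^q)^{1/q}$, $\|f\|_\infty:=\sup_z|f(z)|$, and $\la f,g\ra:=h\sum_zf(z)g(z)$. With this pairing, $D^*=-D$ and $M^*=M$. Norms on the line are denoted by $L^q$ and $H^s$, and $\hat f(\xi):=\int f(x)e^{-ix\xi}dx$.

Let $\Bh$ be the space of $f\in L^2(\R)$ with $\operatorname{supp}\hat f\subset[-\frac\pi h,\frac\pi h]$. By the theory of Fourier series, restriction to either lattice is a unitary map from $\Bh$ onto the square-summable functions on that lattice, and
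\begin{equation}\label{eq:interp}
\hat f(\xi)=h\sum_zf(z)e^{-iz\xi}\qquad\text{for }f\in\Bh,\ |\xi|\le\tfrac\pi h.
\end{equation}
As in \cite{KOVW,KL2}, we identify a lattice function with its interpolant in $\Bh$. Fourier multipliers and translations act on the interpolant. Products and other nonlinear functions of lattice functions are always formed pointwise on the lattice. Under this identification, the lattice operators $\nabla_h$ and $\pa_h$ of \cite{HJ} are $D$ and $\pa_x$, and the lattice Sobolev norm $H^s(h\Z)$ is the $H^s$-norm.

\subsubsection{Continuation}
The theorem is formulated with the continuation operator of Nakamura and Tadano~\cite{NT}. Fix a real, even Schwartz function $\varphi$ with
\begin{equation}\label{eq:phi}
\operatorname{supp}\hat\varphi\subset(-2\pi,2\pi),\qquad\hat\varphi(0)=1,\qquad\sum_{j\in\Z}|\hat\varphi(\xi+2\pi j)|^2\equiv1.
\end{equation}
Near $\xi=0$ only the term $j=0$ is present, so $\hat\varphi=1$ on $[-\alpha,\alpha]$ for some $\alpha\in(0,\pi)$. For a function $u$ on $\Lambda$, define
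\[
\Ch u(x):=\sum_{z\in\Lambda}\varphi\Big(\frac{x-z}{h}\Big)u(z).
\]

\subsection{Main result: KdV limit of the FPUT system}
The moving-frame profiles $u_h^\pm(t)\in\Bh$ of $(r,p)$ are determined by
\begin{equation}\label{eq:profiles}
r(t,x)=u_h^+(t,x-ct)+u_h^-(t,x+ct),\qquad p(t,x)=u_h^-(t,x+ct)-u_h^+(t,x-ct).
\end{equation}
Taking the difference and the sum of the two equations in \eqref{eq:FPUT} shows that \eqref{eq:FPUT} is equivalent to
\begin{equation}\label{eq:coupled}
\pa_tu_h^\pm=\mp\frac{\nabla_h-\pa_h}{h^2}u_h^\pm\mp\frac12\nabla_he^{\pm\frac t{h^2}\pa_h}G(r).
\end{equation}
This is the coupled FPUT system of \cite{HJ}, where $2G(r)$ is written as $r_h^2+\mathcal R_h[r_h]$. The limiting KdV equations are
\begin{equation}\label{eq:KdV}
\pa_tw^\pm\pm\pa_xQ(w^\pm)=0,\qquad Q(w):=\tfrac1{24}\pa_x^2w+\tfrac14w^2.
\end{equation}

\begin{theorem}[Long-time KdV approximation; Hong and Jang~\cite{HJ}]\label{thm:main}
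For every $A_0>0$ there exist $h_0\in(0,1]$ and $K_0>0$, depending only on $A_0$, $V$, and $\varphi$, with the following property. Let $0<s\le1$ and $0<h\le h_0$, and suppose that
\[
\|u_{h,0}^\pm\|_2\le A_0,\qquad\|w_0^\pm\|_{L^2}\le A_0,\qquad\|u_{h,0}^\pm\|_{H^s(h\Z)}\le A_s.
\]
Let $w^\pm$ solve \eqref{eq:KdV} with data $w_0^\pm$. Then \eqref{eq:coupled} has a unique global solution $u_h^\pm\in C(\R;H^s(h\Z))$ with data $u_{h,0}^\pm$. For each sign and every $t\in\R$, it satisfies
\begin{equation}\label{eq:main}
\|\Ch u_h^\pm(t)-w^\pm(t)\|_{L^2}\le e^{K_0|t|}\Big(K_0\|\Ch u_{h,0}^\pm-w_0^\pm\|_{L^2}+K_sh^{\frac{2s}5}\Big),\qquad K_s:=K_0A_s.
\end{equation}
\end{theorem}

\begin{remark}[Hypotheses and constants]
This is the main theorem of \cite{HJ}, including the dependence of the constants asserted there. The statement above is slightly stronger, since $h_0$ and $K_0$ do not depend on $s$ and no $H^s$-bound on $w_0^\pm$ is required.
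\end{remark}

The corresponding estimates of \cite{HJ} for the strain come out of the same proof.

\begin{theorem}[Continuum and small-amplitude limits]\label{thm:strain}
In Theorem~\ref{thm:main}, take $w_0^\pm=\Ch u_{h,0}^\pm$. Then, for every $t\in\R$,
\begin{equation}\label{eq:strain}
\Big\|\Ch r(t)-\sum_\pm w^\pm(t,\cdot\mp ct)\Big\|_{L^2}\le K_se^{K_0|t|}h^{\frac{2s}5},
\end{equation}
and the unscaled strain $\mathsf r(t,n):=h^2r(h^3t,hn)$ satisfies
\begin{equation}\label{eq:small}
\Big\|\mathfrak C_1\mathsf r(t)-h^2\sum_\pm w^\pm\big(h^3t,h(\cdot\mp t)\big)\Big\|_{L^2}\le K_se^{K_0h^3|t|}h^{\frac32+\frac{2s}5}.
\end{equation}
\end{theorem}

\begin{remark}[Comparison with previous proofs]
Hong, Kwak, and Yang~\cite{HKY} proved a short-time version of Theorem~\ref{thm:main} for $s>\frac34$. Koch and Liu~\cite{KL1} reached long times for the Toda lattice with $H^1$ data. The proof in \cite{HJ} develops an $h$-uniform well-posedness theory in lattice Bourgain spaces. It requires bilinear estimates for three types of interaction and their frequency-wrapping counterparts, lattice Strichartz estimates, persistence of regularity for FPUT, and an auxiliary equation. Independently, Koch and Liu~\cite{KL2} used trilinear estimates in $U^p$ and $V^p$ spaces to obtain a global $H^{-1}$ approximation for $L^2$ data, as well as a local one for $s>-\frac34$.

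None of these tools is used on the lattice here. The one result we import is Proposition~\ref{prop:KdV}, the classical $L^2$ theory of KdV on the line, on which \cite{HJ} also relies. On the other hand, we do not recover the $H^s$-bounds for the lattice flow that \cite{HJ} proves along the way, or the negative-regularity results of \cite{KL2}.
\end{remark}

\subsection{Proof strategy and new ideas}
We argue by consistency and stability. On each unit time interval we truncate the KdV data at frequency $N=h^{-2/5}$, in the manner of Bona and Smith~\cite{BS}. From the two resulting smooth waves we build an approximate solution $(R,P)$ of \eqref{eq:FPUT}, with a residual of size $h^2N^{5-s}=h^{2s/5}$. We then compare $(R,P)$ with $(r,p)$ through the relative energy of Dafermos~\cite{Daf} and DiPerna~\cite{DiP}. Energy estimates of this kind underlie the smooth theory \cite{SW,KP}. Court\`es, Lagouti\`ere, and Rousset~\cite{CLR} combined them with regularization of the data to treat finite difference schemes for KdV when $s\ge\frac34$.

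The main obstacle is that the derivative of the relative energy contains the term $\frac12\la DP,(r-R)^2\ra$, and we have no uniform bound on $DP$. We cancel this term with a cubic correction. The principle comes from normal forms \cite{Sha} and modified energies \cite{HITW}. Normal forms were applied to rough periodic solutions of KdV by Babin, Ilyin, and Titi~\cite{BIT}, and of FPUT by Kwak and Yang~\cite{KY}. What appears to be new is that the correction needed here has a closed form in physical space: it pairs $(R,P)$ with the energy and momentum densities of a \emph{primitive} of the error. On the lattice, the balance law for this momentum has a defect, and the defect produces the unwanted term (Lemma~\ref{lem:balance}). This one identity covers both directions of propagation and all lattice frequencies.

The primitive can be taken only away from frequency zero. The remaining low frequencies of the error are nearly transported with velocities $\pm c$, so it suffices to control $DP$ along these two families of lines. For the wave traveling with the lines, this is Kato's smoothing effect~\cite{Kato}. For the wave crossing them, we use an interaction functional of the type introduced by Glimm~\cite{Gli} and Bony~\cite{Bon}. The same functional controls the coupling of the two waves in the residual.

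\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects elementary facts about the lattice and states the KdV theory. Section~\ref{sec:stability} proves the stability estimate, and Section~\ref{sec:approx} constructs the approximate solution. Section~\ref{sec:proof} combines them to prove Theorems~\ref{thm:main} and~\ref{thm:strain}.

\subsection{Notation}
Throughout, $I=[t_0,t_0+1]$ is an arbitrary unit interval. The norms $L^2_{t,z}$ and $L^2_{t,x}$ are the $L^2(I)$-norms of $\|\cdot\|_2$ and $\|\cdot\|_{L^2}$, respectively. For pairs, $\|(f,g)\|_2^2:=\|f\|_2^2+\|g\|_2^2$. Implicit constants never depend on $h$ or $t_0$. We set
\[
N:=h^{-2/5},\qquad\text{so that}\qquad c=N^5,\quad hN^{5/2}=1.
\]
Let $\Pi_K$ be the sharp Fourier projection onto $[-K,K]$, and let $\la\xi\ra:=(1+\xi^2)^{1/2}$. The cost of truncating at frequency $N$ is measured by the translation-invariant norm
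\[
\|f\|_*^2:=\frac1{2\pi}\int_\R\min\{1,\la\xi\ra/N\}^2|\hat f(\xi)|^2d\xi.
\]
Comparing symbols gives, for $0\le s\le1$ and $k\ge1$,
\begin{equation}\label{eq:star}
\|f\|_*\le N^{-s}\|f\|_{H^s},\qquad\|f-\Pi_Nf\|_{L^2}\le\|f\|_*,\qquad\|\Pi_Nf\|_{H^k}\le(2N)^k\|f\|_*.
\end{equation}

\section{Preliminaries}\label{sec:prelim}

\subsection{Sampling and continuation}
The first lemma lets us pass between the lattice and the line.

\begin{lemma}[Comparison of norms]\label{lem:sampling}
Let $u\in\Bh$. For $f\in H^1(\R)$, we have on either lattice
\begin{equation}\label{eq:sampling}
\big|\,\|u-f\|_2-\|u-f\|_{L^2}\big|\le2h\|f'\|_{L^2}.
\end{equation}
If $N\le\alpha/h$ and $w\in L^2(\R)$, then
\begin{equation}\label{eq:cont}
\|\Ch u-w\|_{L^2}\le\|u-w\|_{L^2}+2\|w\|_*.
\end{equation}
\end{lemma}

\begin{proof}
For a lattice point $z$ and $x\in[z,z+h)$, we have $|f(z)|\le|f(x)|+h^{1/2}\|f'\|_{L^2(z,z+h)}$. Taking the $L^2$-norm in $x$ gives $\|f\|_2\le\|f\|_{L^2}+h\|f'\|_{L^2}$. Now let $f_1:=\Pi_{\pi/h}f$. The two norms of $u-f_1\in\Bh$ coincide. Moreover, $\|f-f_1\|_{L^2}\le\frac h\pi\|f'\|_{L^2}$, and hence $\|f-f_1\|_2\le(\frac h\pi+h)\|f'\|_{L^2}$. This proves \eqref{eq:sampling}.

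The Fourier transform of $\Ch u$ is $\hat\varphi(h\xi)$ times the $\frac{2\pi}h$-periodic extension of \eqref{eq:interp}. By \eqref{eq:phi}, $\Ch$ is therefore an isometry. It fixes $w_1:=\Pi_{\alpha/h}w$, because for $|\xi|\le\alpha$ we have $\hat\varphi(\xi)=1$ and thus $\hat\varphi(\xi+2\pi j)=0$ for $j\ne0$. Hence $\|\Ch u-w_1\|_{L^2}=\|u-w_1\|_{L^2}$. Since $\|w-w_1\|_{L^2}\le\|w\|_*$, we obtain \eqref{eq:cont}.
\end{proof}

\subsection{The Hamiltonian}
Let $\Phi(y):=h^{-4}V(h^2y)$. Then $c\Phi'(y)=cy+G(y)$, $\Phi''(y)=V''(h^2y)$, $G''(y)=V'''(h^2y)$, and $G(0)=G'(0)=0$. A lattice function with $\|f\|_2\le B$ takes its values in the range $|y|\le Bh^{-1/2}$. If $h$ is small in terms of $B$, then \eqref{eq:V} gives, throughout this range,
\begin{equation}\label{eq:Taylor}
\tfrac12\le\Phi''(y)\le2,\qquad|G''(y)-1|\ls h^2|y|\ls h^{3/2},
\end{equation}
and consequently
\begin{equation}\label{eq:Taylor2}
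|G(y)|\ls y^2,\qquad|G'(y)|\ls|y|,\qquad|G'(y)-y|\ls h^2y^2.
\end{equation}
The following standard bound, also used in \cite{HJ,KL2}, is all we need to know about the FPUT solution.

\begin{lemma}[Global existence]\label{lem:global}
If $\|u_{h,0}^\pm\|_2\le A_0$ and $h$ is small in terms of $A_0$, then \eqref{eq:FPUT} has a unique global square-summable solution, and $\|(r,p)(t)\|_2\le4A_0$ for all $t$.
\end{lemma}

\begin{proof}
For fixed $h$, \eqref{eq:FPUT} is an ordinary differential equation in $\ell^2\times\ell^2$ whose vector field is Lipschitz on bounded sets. Since $D^*=-D$, it conserves $\mathcal H:=\frac12\|p\|_2^2+h\sum\Phi(r)$. By \eqref{eq:profiles}, $\|(r,p)(0)\|_2\le2A_0$. As long as $\|(r,p)\|_2\le5A_0$, \eqref{eq:Taylor} gives $\frac14\|(r,p)\|_2^2\le\mathcal H\le\|(r,p)\|_2^2$, and hence $\|(r,p)\|_2\le4A_0$. The claim follows by continuity.
\end{proof}

\subsection{The KdV equation}
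We use the $L^2$ theory of Bourgain~\cite{Bou} and Kenig, Ponce, and Vega~\cite{KPV91,KPV96} in the following form. Uniqueness in $C(\R;L^2)$ is due to Zhou~\cite{Zhou}.

\begin{proposition}[$L^2$ theory for KdV]\label{prop:KdV}
Each equation in \eqref{eq:KdV} is globally well-posed in $H^s(\R)$, $s\ge0$, and conserves the $L^2$-norm. If $w$ and $\tilde w$ are solutions with $L^2$-norm at most $A_0$, then
\begin{align}
\sup_{t\in I}\|w(t)-\tilde w(t)\|_{L^2}&\le C(A_0)\|w(t_0)-\tilde w(t_0)\|_{L^2},\label{eq:Lip}\\
\sup_{t\in I}\|w(t)\|_{H^k}&\le C(A_0,k)\|w(t_0)\|_{H^k},\qquad k=1,2,\dots,\label{eq:persist}\\
\int_I\|w(t)\|_{L^\infty}dt+\|\pa_xw\|_{L_x^\infty L_t^2(I)}&\le C(A_0).\label{eq:Kato}
\end{align}
\end{proposition}

\begin{remark}[Source of the bounds]
In the Bourgain spaces of the Airy flow, the estimate $\|\pa_x(fg)\|_{X^{0,b'-1}}\ls\|f\|_{X^{0,b}}\|g\|_{X^{0,b}}$ holds for some $\frac12<b<b'<1$ \cite{KPV96}. Since $\la\xi_1+\xi_2\ra^k\ls\la\xi_1\ra^k+\la\xi_2\ra^k$, the usual iteration gives $\|w\|_{X^{k,b}}\ls\|w(t_0)\|_{H^k}$ and $\|w-\tilde w\|_{X^{0,b}}\ls\|w(t_0)-\tilde w(t_0)\|_{L^2}$ for a time depending only on $A_0$ and $k$. The $X^{0,b}$-norm controls $\|w\|_{L_t^6L_x^\infty}$ and $\|\pa_xw\|_{L_x^\infty L_t^2}$, by the linear estimates of \cite{KPV91} and transference \cite[Lemma~2.9]{Tao}. Conservation of the $L^2$-norm extends these bounds to $I$ in boundedly many steps.
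\end{remark}

\section{Stability estimate for the FPUT system}\label{sec:stability}

In this section we compare an exact solution of \eqref{eq:FPUT} with an approximate one. The space-time hypotheses concern only the approximate solution.

\begin{proposition}[Uniform stability]\label{prop:stability}
Let $B\ge1$, and let $h$ be small in terms of $B$. Let $(r,p)$ solve \eqref{eq:FPUT} with $\sup_I\|(r,p)\|_2\le B$. Suppose that $(R,P)\in C^1(I;\ell^2(\Lambda)\times\ell^2(\Lambda'))$ satisfies
\begin{gather}
\pa_tR=cDP,\qquad\pa_tP=cDR+DG(R)+g,\label{eq:H0}\\
\sup_I\|(R,P)\|_2\le B,\qquad\int_I\big(\|R\|_\infty+\|P\|_\infty\big)dt\le B,\label{eq:H1}\\
\|DP(t,z)\,\psi(z\mp ct)\|_{L^2_{t,z}}\le B\|\psi\|_{H^1}\quad\text{for both signs and all }\psi\in H^1(\R).\label{eq:H2}
\end{gather}
Then, with a constant depending only on $B$ and $V$,
\[
\sup_I\|(r-R,p-P)\|_2\ls\|(r-R,p-P)(t_0)\|_2+\|g\|_{L^2_{t,z}}.
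\]
\end{proposition}

The proof rests on the following identity for the linear lattice wave equation.

\begin{lemma}[Energy and momentum balance]\label{lem:balance}
Let $X$ on $\Lambda'$ and $Y,Z$ on $\Lambda$ satisfy $\pa_tX=cDY$ and $\pa_tY=cDX+Z$. Then $e:=Y^2+M(X^2)$ and $m:=2X\,MY$ satisfy
\[
\pa_te=cDm+2YZ,\qquad\pa_tm=cDe-\tfrac12D\big((DX)^2\big)+2X\,MZ.
\]
\end{lemma}

\begin{proof}
Write $f_\pm:=f(\cdot\pm\frac h2)$. From $(MY)_\pm=Y\pm\frac h2(DY)_\pm$ we get
\begin{equation}\label{eq:Dm}
Dm=2Y\,DX+2M(X\,DY),
\end{equation}
which gives the first identity. Since $ch^2=1$, the second follows from
\[
2\,DY\,MY=D(Y^2),\qquad2X\,MDX=D(X_+X_-),\qquad X_+X_-=M(X^2)-\tfrac{h^2}2(DX)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stability}]
Set
\[
\rho:=r-R,\qquad\sigma:=p-P,\qquad\Gamma:=G(r)-G(R),
\]
and write $d:=\|(\rho,\sigma)\|_2\le2B$ and $\omega:=\|R\|_\infty+\|P\|_\infty$. The error solves
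\begin{equation}\label{eq:error}
\pa_t\rho=cD\sigma,\qquad\pa_t\sigma=cD\rho+D\Gamma-g=cD\big(\Phi'(r)-\Phi'(R)\big)-g.
\end{equation}
By \eqref{eq:Taylor2}, $|\Gamma|\ls(|r|+|R|)|\rho|$, so $\|\Gamma\|_1\ls d$.

\step{Step 1. Relative energy.}
Define
\[
E_0:=\tfrac12\|\sigma\|_2^2+h\sum_\Lambda\big(\Phi(r)-\Phi(R)-\Phi'(R)\rho\big).
\]
By \eqref{eq:Taylor}, $\frac14d^2\le E_0\le d^2$. Using \eqref{eq:error} and $D^*=-D$, we compute
\begin{align*}
E_0'&=\la\sigma,\pa_t\sigma\ra+\la\Phi'(r)-\Phi'(R),\pa_t\rho\ra+\la\pa_tR,\Phi'(r)-\Phi'(R)-\Phi''(R)\rho\ra\\
&=-\la\sigma,g\ra+\la DP,\Gamma-G'(R)\rho\ra.
\end{align*}
By \eqref{eq:Taylor}, $\Gamma-G'(R)\rho=\frac12\rho^2+O(h^{3/2}\rho^2)$. Since $\|DP\|_\infty\le2Bh^{-3/2}$, it follows that
\begin{equation}\label{eq:E0}
E_0'=\tfrac12\la DP,\rho^2\ra+O\big(d^2+\|g\|_2^2\big).
\end{equation}

\step{Step 2. Cubic correction.}
Let $\kappa:=16B^{2/3}$, $L:=\Pi_\kappa$, and $J:=D^{-1}(1-L)$. The symbol $\frac{2i}h\sin\frac{h\xi}2$ of $D$ has modulus at least $|\xi|/2$ on $[-\frac\pi h,\frac\pi h]$. Hence Plancherel's theorem, the Cauchy--Schwarz inequality, and \eqref{eq:interp} give
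\begin{equation}\label{eq:J}
\begin{aligned}
\|Jf\|_2&\le2\kappa^{-1}\|f\|_2,&\qquad\|Jf\|_\infty&\le2\kappa^{-1/2}\|f\|_2,\\
\|DJf\|_2&\le\|f\|_2,&\qquad\|Lf\|_2&\le\kappa^{1/2}\|f\|_1.
\end{aligned}
\end{equation}
By \eqref{eq:error}, Lemma~\ref{lem:balance} applies to
\[
X:=J\rho\ \text{ on }\Lambda',\qquad Y:=J\sigma\ \text{ on }\Lambda,\qquad Z:=\Gamma-L\Gamma-Jg\ \text{ on }\Lambda.
\]
With $e$ and $m$ as in that lemma, we define
\[
\boxed{\quad E_1:=\la R,e\ra+\la P,m\ra,\qquad E:=E_0-E_1.\quad}
\]
By \eqref{eq:J}, both $\|e\|_2$ and $\|m\|_2$ are at most $4\kappa^{-3/2}d^2$. Thus $|E_1|\le8B\kappa^{-3/2}d^2=\frac18d^2$, and
\begin{equation}\label{eq:coercive}
\tfrac18d^2\le E\le2d^2.
\end{equation}

When we differentiate $E_1$, the four terms carrying the factor $c$ cancel in pairs, because $D^*=-D$. With $W:=RY+M(PX)$, what remains is
\[
E_1'=\tfrac12\la DP,(DX)^2\ra+2\la W,Z\ra-\la G(R),Dm\ra+\la g,m\ra.
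\]
By \eqref{eq:J} and \eqref{eq:Dm}, we have $\|W\|_\infty\ls\omega d$, $\|W\|_2\ls d$, and $\|Dm\|_2\ls d^2$. Also $\|G(R)\|_2\ls\omega$ by \eqref{eq:Taylor2}. Therefore
\begin{gather*}
|\la W,Z\ra|\le\|W\|_\infty\|\Gamma\|_1+\|W\|_2\|L\Gamma+Jg\|_2\ls\omega d^2+d\big(d+\|g\|_2\big),\\
|\la G(R),Dm\ra|\ls\omega d^2,\qquad|\la g,m\ra|\ls\|g\|_2d^2\ls\|g\|_2d.
\end{gather*}
Since $DX=\rho-L\rho$, we have $\rho^2-(DX)^2=L\rho\,(\rho+DX)$, and $\|\rho+DX\|_2\le2d$. Subtracting $E_1'$ from \eqref{eq:E0}, we arrive at
\begin{equation}\label{eq:E}
E'\ls\|DP\cdot L\rho\|_2^2+(1+\omega)d^2+\|g\|_2^2.
\end{equation}

\step{Step 3. Low frequencies.}
On the line, let $\ell^\pm(t,x):=\frac12(L\rho\mp L\sigma)(t,x\pm ct)$, so that $L\rho(t,x)=\sum_\pm\ell^\pm(t,x\mp ct)$. By \eqref{eq:error},
\[
\pa_t\ell^\pm=\pm c(\pa_x-D)\ell^\pm\mp\tfrac12(DL\Gamma-Lg)(t,x\pm ct).
\]
All frequencies here are at most $\kappa$, and the symbol of $c(\pa_x-D)$ has modulus at most $|\xi|^3/24$. Together with $\|L\Gamma\|_2\ls d$, this gives
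\[
\|\ell^\pm\|_{H^1}\ls d,\qquad\|\pa_t\ell^\pm\|_{H^1}\ls d+\|g\|_2.
\]
Fix $T\in I$, and write $\ell^\pm(t)=\ell^\pm(t_0)+\int_{t_0}^t\pa_t\ell^\pm(\tau)d\tau$ for $t\le T$. We apply Minkowski's inequality, and then \eqref{eq:H2} with $\psi=\ell^\pm(t_0)$ and with $\psi=\pa_t\ell^\pm(\tau)$ for each $\tau\le T$. The result is
\[
\Big(\int_{t_0}^T\|DP\cdot L\rho\|_2^2\,dt\Big)^{1/2}\ls d(t_0)+\int_{t_0}^T\big(d+\|g\|_2\big)d\tau.
\]
Integrating \eqref{eq:E} and using \eqref{eq:coercive}, we conclude that
\[
d(T)^2\ls d(t_0)^2+\|g\|_{L^2_{t,z}}^2+\int_{t_0}^T(1+\omega)d^2\,dt.
\]
Since $\int_I\omega\,dt\le B$, Gr\"onwall's inequality finishes the proof.
\end{proof}

\section{Approximate solutions from smooth KdV waves}\label{sec:approx}

We now construct a pair $(R,P)$ to which Proposition~\ref{prop:stability} applies. From here on, implicit constants may depend on $A_0$ and $V$. Let $w^\pm$ be solutions of \eqref{eq:KdV} with $\|w^\pm\|_{L^2}\le A_0$, and let $v^\pm$ be the smooth solutions with $v^\pm(t_0)=\Pi_Nw^\pm(t_0)$. Put
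\[
\eps:=\sum_\pm\|w^\pm(t_0)\|_*\le2A_0,\qquad a(t,x):=v^+(t,x-ct),\qquad b(t,x):=v^-(t,x+ct).
\]
Let $Sf(x):=\frac1h\int_{x-h/2}^{x+h/2}f$, so that $D=S\pa_x$. We define
\begin{equation}\label{eq:ansatz}
\boxed{\quad R:=S(a+b),\qquad P:=b-a+h^2\big(Q(b)-Q(a)\big).\quad}
\end{equation}

\begin{proposition}[Consistency]\label{prop:consistency}
Let $h$ be small in terms of $A_0$. Then the restrictions of $R$ to $\Lambda$ and of $P$ to $\Lambda'$ satisfy \eqref{eq:H0}--\eqref{eq:H2} with $B\ls1$, and
\begin{equation}\label{eq:consistency}
\|g\|_{L^2_{t,z}}+\sup_I\|(R-a-b,\,P-b+a)\|_2\ls\eps.
\end{equation}
\end{proposition}

The interaction of the two waves is controlled by the next lemma, which uses only their large relative speed.

\begin{lemma}[Collision estimate]\label{lem:collision}
Let $F^\pm\in C^1(I;H^1)$ satisfy $\|F^\pm\|_{L^2}+N^{-3}\|\pa_tF^\pm\|_{L^2}\le\lambda_\pm$ on $I$. Then
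\[
\|F^+(t,x-ct)\,F^-(t,x+ct)\|_{L^2_{t,x}}\le2N^{-1}\lambda_+\lambda_-.
\]
\end{lemma}

\begin{proof}
The functional $\mathcal K(t):=\iint_{y-x>2ct}F^+(t,x)^2F^-(t,y)^2\,dx\,dy$ lies between $0$ and $\lambda_+^2\lambda_-^2$, and
\[
\mathcal K'(t)\le-2c\int_\R F^+(t,x-ct)^2F^-(t,x+ct)^2dx+4N^3\lambda_+^2\lambda_-^2.
\]
Integrate over $I$ and divide by $2c=2N^5$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:consistency}]
We write $F=\cO(\lambda)$ if $\sup_I\|\pa_x^kF\|_{L^2}\ls_k\lambda N^k$ for every $k\ge0$. Suppose that $F=\cO(\lambda)$ and $\tilde F=\cO(\mu)$. The inequality $\|F\|_{L^\infty}^2\le\|F\|_{L^2}\|F_x\|_{L^2}$, the Leibniz rule, and \eqref{eq:sampling} with $u=0$ give
\[
\|F\|_{L^\infty}\ls N^{1/2}\lambda,\qquad F\tilde F=\cO(N^{1/2}\lambda\mu),\qquad\|F\|_2\ls\lambda.
\]
The operator $S$ is a contraction on $L^2$ and $L^\infty$, with symbol $\sin(\frac{h\xi}2)/\frac{h\xi}2$. Hence
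\[
SF=F+\cO(h^2N^2\lambda),\qquad S^2F=F+\tfrac{h^2}{12}F_{xx}+\cO(h^4N^4\lambda).
\]
By \eqref{eq:star} and \eqref{eq:persist}, we have on $I$
\begin{equation}\label{eq:vk}
\|v^\pm\|_{L^2}\le A_0,\qquad\|v^\pm\|_{H^k}\ls_k\eps N^k\quad(k\ge1).
\end{equation}
Thus each $v\in\{v^+,v^-,a,b\}$ satisfies
\[
v=\cO(1),\qquad v=\cO(\eps N),\qquad v_x=\cO(\eps N),\qquad Q(v)=\cO(\eps N^2).
\]
In particular, $\pa_tv^\pm=\cO(\eps N^3)$ by \eqref{eq:KdV}. So Lemma~\ref{lem:collision} applies to $v^\pm_x$ with $\lambda\ls\eps N$, to $v^\pm$ with $\lambda\ls1$, and to a time-independent $\psi\in H^1$ with $\lambda=\|\psi\|_{L^2}$. It yields
\begin{equation}\label{eq:cross}
\|(ab)_x\|_{L^2_{t,x}}\ls\eps,\qquad\|a_x\,\psi(x+ct)\|_{L^2_{t,x}}+\|b_x\,\psi(x-ct)\|_{L^2_{t,x}}\ls\|\psi\|_{L^2}.
\end{equation}

\step{Step 1. Size of the ansatz.}
By the rules above,
\begin{equation}\label{eq:close}
R=a+b+\cO(\eps N^{-2}),\qquad P=b-a+\cO(\eps N^{-3}),\qquad DP=b_x-a_x+\cO(\eps N^{-2}).
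\end{equation}
This bounds the second term in \eqref{eq:consistency}. Together with \eqref{eq:vk} and \eqref{eq:Kato}, it also proves \eqref{eq:H1}.

For \eqref{eq:H2}, let $\Psi:=\psi(x\mp ct)$. We have $\|\Psi\|_{L^\infty}\le\|\psi\|_{H^1}$ and $\|\pa_x((b_x-a_x)\Psi)\|_{L^2}\ls N^2\|\psi\|_{H^1}$. Since $hN^2\le1$, \eqref{eq:close} and \eqref{eq:sampling} give
\[
\|DP\cdot\Psi\|_{L^2_{t,z}}\ls\|a_x\Psi\|_{L^2_{t,x}}+\|b_x\Psi\|_{L^2_{t,x}}+\|\psi\|_{H^1}.
\]
The wave moving against $\Psi$ is covered by \eqref{eq:cross}. For the wave moving with $\Psi$, a change of variables and \eqref{eq:Kato} give the bound
\[
\|v_x^\pm\psi\|_{L^2_{t,x}}\le\|v_x^\pm\|_{L_x^\infty L_t^2(I)}\|\psi\|_{L^2}\ls\|\psi\|_{L^2}.
\]

\step{Step 2. The residual.}
Let $U:=a+b$. By \eqref{eq:KdV},
\[
a_t=-ca_x-Q(a)_x,\qquad b_t=cb_x+Q(b)_x.
\]
Adding these gives $U_t=cP_x$, so $R_t=cDP$ holds exactly. We define $g$ by the second equation in \eqref{eq:H0}. Observe that
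\[
Q(b)_t=\big(\tfrac1{24}\pa_x^2+\tfrac12b\big)b_t=cQ(b)_x+\cO(\eps N^5),
\]
and likewise $Q(a)_t=-cQ(a)_x+\cO(\eps N^5)$. Since $h^2N^5=1$, we obtain
\begin{align*}
P_t&=cU_x+2Q(a)_x+2Q(b)_x+\cO(\eps)=cU_x+\tfrac1{12}U_{xxx}+aa_x+bb_x+\cO(\eps),\\
cDR&=cS^2U_x=cU_x+\tfrac1{12}U_{xxx}+\cO(\eps),\\
\tfrac12D(R^2)&=S(SU\cdot SU_x)=UU_x+\cO(\eps h^2N^{7/2}).
\end{align*}
Therefore
\[
g=-(ab)_x-D\big(G(R)-\tfrac12R^2\big)+\cO(\eps).
\]
For the first term, $h\|(ab)_{xx}\|_{L^2}\ls h\eps N^{5/2}=\eps$, so \eqref{eq:sampling} and \eqref{eq:cross} give $\|(ab)_x\|_{L^2_{t,z}}\ls\eps$. For the second, \eqref{eq:Taylor2} and the mean value theorem give
\[
\big\|D\big(G(R)-\tfrac12R^2\big)\big\|_2\ls h^2\|R\|_\infty^2\|DR\|_2\ls h^2N\cdot\eps N\le\eps.
\]
This proves \eqref{eq:consistency}.
\end{proof}

\section{KdV approximation and global extension}\label{sec:proof}

We fix $h_0=h_0(A_0,V,\varphi)$ so small that, for $h\le h_0$, we have $N\le\alpha/h$ and the conclusions of Lemma~\ref{lem:global} and Propositions~\ref{prop:stability} and~\ref{prop:consistency} hold. Here $B$ is the constant from Proposition~\ref{prop:consistency}, enlarged so that $B\ge1+4A_0$.

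\subsection{Local-in-time approximation}
We propagate the error together with the truncation cost of the KdV waves.

\begin{proposition}[Approximation on a unit interval]\label{prop:local}
Let $h\le h_0$. Let $u_h^\pm$ and $w^\pm$ solve \eqref{eq:coupled} and \eqref{eq:KdV} with data of $L^2$-norm at most $A_0$, and set
\[
\Theta(t):=\sum_\pm\Big(\|u_h^\pm(t)-w^\pm(t)\|_{L^2}+\|w^\pm(t)\|_*\Big).
\]
Then $\Theta(t)\le C\Theta(t_0)$ whenever $|t-t_0|\le1$, where $C=C(A_0,V)$.
\end{proposition}

\begin{proof}
The reflection $(t,x)\mapsto(-t,-x)$ preserves \eqref{eq:FPUT}, \eqref{eq:profiles}, and \eqref{eq:KdV}, so we may assume $t\in I$. Let $v^\pm$, $\eps$, $a$, $b$, $R$, and $P$ be as in Section~\ref{sec:approx}, and note that $\eps\le\Theta(t_0)$. By \eqref{eq:Lip}, \eqref{eq:star}, and \eqref{eq:vk}, we have on $I$
\begin{equation}\label{eq:wv}
\|w^\pm-v^\pm\|_{L^2}\ls\eps,\qquad\|w^\pm\|_*\le\|w^\pm-v^\pm\|_{L^2}+N^{-1}\|v^\pm\|_{H^1}\ls\eps.
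\end{equation}
Next we use, in this order, \eqref{eq:consistency}, \eqref{eq:sampling} with $f=b\pm a$, the parallelogram law with \eqref{eq:profiles}, and \eqref{eq:wv}. At every time in $I$, they give
\begin{align*}
\|(r-R,p-P)\|_2&=\big(\|r-a-b\|_{L^2}^2+\|p-b+a\|_{L^2}^2\big)^{1/2}+O(\eps)\\
&=\Big(2\sum_\pm\|u_h^\pm-v^\pm\|_{L^2}^2\Big)^{1/2}+O(\eps)=\Big(2\sum_\pm\|u_h^\pm-w^\pm\|_{L^2}^2\Big)^{1/2}+O(\eps).
\end{align*}
By Lemma~\ref{lem:global} and Proposition~\ref{prop:consistency}, Proposition~\ref{prop:stability} applies with $\|g\|_{L^2_{t,z}}\ls\eps$. Hence $\sum_\pm\|u_h^\pm(t)-w^\pm(t)\|_{L^2}\ls\Theta(t_0)$. The other part of $\Theta(t)$ is bounded in \eqref{eq:wv}.
\end{proof}

\subsection{Global extension}
Proposition~\ref{prop:local} couples the two signs, whereas \eqref{eq:main} treats each sign separately. We therefore pass through KdV solutions that have no initial error.

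\begin{proof}[Proof of Theorem~\ref{thm:main}]
For fixed $h$, all Sobolev norms on $\Bh$ are equivalent. Thus Lemma~\ref{lem:global} gives global existence and uniqueness in $C(\R;H^s(h\Z))$.

Let $\tilde w^\pm$ solve \eqref{eq:KdV} with data $u_{h,0}^\pm\in\Bh$, and form $\Theta$ with $\tilde w^\pm$ in place of $w^\pm$. By \eqref{eq:star},
\[
\Theta(0)=\sum_\pm\|u_{h,0}^\pm\|_*\le2A_sh^{\frac{2s}5}.
\]
Let $C\ge1$ exceed the constants in Proposition~\ref{prop:local} and \eqref{eq:Lip}. Iterating that proposition gives $\Theta(t)\le C^{1+|t|}\Theta(0)$. By \eqref{eq:cont},
\begin{equation}\label{eq:final1}
\|\Ch u_h^\pm(t)-\tilde w^\pm(t)\|_{L^2}\le2\Theta(t)\le2C^{1+|t|}\Theta(0).
\end{equation}
At $t=0$, the first inequality reads $\|\Ch u_{h,0}^\pm-\tilde w^\pm(0)\|_{L^2}\le2\Theta(0)$. Iterating \eqref{eq:Lip} therefore gives, for each sign,
\begin{equation}\label{eq:final2}
\|\tilde w^\pm(t)-w^\pm(t)\|_{L^2}\le C^{1+|t|}\Big(\|\Ch u_{h,0}^\pm-w_0^\pm\|_{L^2}+2\Theta(0)\Big).
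\end{equation}
Adding \eqref{eq:final1} and \eqref{eq:final2} proves \eqref{eq:main} with $K_0:=12C$.
\end{proof}

\subsection{Continuum and small-amplitude limits}

\begin{proof}[Proof of Theorem~\ref{thm:strain}]
Keep the notation of the last proof. By \eqref{eq:profiles} and \eqref{eq:cont},
\[
\Big\|\Ch r(t)-\sum_\pm\tilde w^\pm(t,\cdot\mp ct)\Big\|_{L^2}\le2\Theta(t).
\]
Adding \eqref{eq:final2} for both signs bounds the left side of \eqref{eq:strain} by $6C^{1+|t|}\Theta(0)$, which is at most $K_se^{K_0|t|}h^{2s/5}$. Finally, $(\mathfrak C_1\mathsf r)(t,x)=h^2(\Ch r)(h^3t,hx)$, so \eqref{eq:small} follows from \eqref{eq:strain} by a change of variables.
\end{proof}

\end{document}
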